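\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}_{k,\omega}}
\newcommand{\Pk}{\mathcal{P}_{k,\omega}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\cl}{\check{\lambda}}

\begin{document}

\title[Hessian quotient equations with Calabi symmetry]
{A short proof of the numerical criteria for complex Hessian quotient equations with Calabi symmetry}
\author{Claude}
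\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Murakami's theorem that, under Calabi symmetry, intersection numbers decide both the existence of a $k$-subharmonic representative and the solvability of the complex Hessian quotient equation. One change of variable removes the singularity of the reduced equation, and a maximum principle continues its solution. The method also shows that the divisor at infinity never violates Sz\'ekelyhidi's numerical condition, which answers a question of Murakami.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the numerical characterization of the positivity conditions attached to complex Hessian operators. Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $N$, and $\alpha$ is a closed real $(1,1)$-form. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\alpha_\varphi=\alpha+dd^c\varphi$. Given integers $0\le\ell<k\le N$, the complex Hessian quotient equation reads
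\begin{equation}\label{eq:main}
 \alpha_\varphi^k\wedge\omega^{N-k}=c\,\alpha_\varphi^\ell\wedge\omega^{N-\ell},
 \qquad
 c=\frac{\int_X\alpha^k\wedge\omega^{N-k}}{\int_X\alpha^\ell\wedge\omega^{N-\ell}}.
\end{equation}
It includes the Monge--Amp\`ere equation, the $k$-Hessian equation and the $J$-equation. Solutions are sought in the following class.

\begin{defn}
A function $\varphi\in C^\infty(X)$ is \emph{strictly $\alpha$-$(\omega,k)$-subharmonic}, or \emph{admissible} for short, if $\alpha_\varphi^j\wedge\omega^{N-j}>0$ for $1\le j\le k$.
\end{defn}

For $0\le s\le \ell$ and a real $(1,1)$-form $\gamma$, put
\[
 \Psi_s(\gamma)=\frac{k!}{(k-s)!}\,\gamma^{k-s}\wedge\omega^{N-k}
 -c\,\frac{\ell!}{(\ell-s)!}\,\gamma^{\ell-s}\wedge\omega^{N-\ell}.
\]
For $\ell<s\le k$ we use the same notation with the second term omitted. Extending work of Yau \cite{Yau}, Dinew--Ko{\l}odziej \cite{DK} and others, Sz\'ekelyhidi reduced solvability to a pointwise inequality.

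\begin{thm}[{\cite[Propositions 21 and 22]{Sze}}]\label{thm:sze}
Equation \eqref{eq:main} has an admissible solution if and only if some admissible $\varphi$ satisfies $\Psi_1(\alpha_\varphi)>0$ as an $(N-1,N-1)$-form.
\end{thm}

One would like to test these hypotheses on subvarieties, as Demailly--P\u{a}un \cite{DP} do for the K\"ahler condition. For the $J$-equation such a test was proposed in \cite{LS} and established in \cite{GChen,DaP,Song}. In the conjecture below, part (1) is due to Murakami and part (2) to Sz\'ekelyhidi \cite[Conjecture 23]{Sze}.

\begin{defn}
Let $\K\subset H^{1,1}(X,\R)$ consist of the classes $[\alpha]$ for which an admissible function exists. Let $\Pk$ consist of the classes $[\alpha]$ such that $\int_V\alpha^{k-s}\wedge\omega^{N-k}>0$ for every subvariety $V$ of codimension $s$ with $0\le s\le k-1$.
\end{defn}

\begin{conj}[{\cite[Conjecture 1.5]{Mur}}]\label{conj}\mbox{}
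\begin{enumerate}[font=\normalfont]
\item The class $[\alpha]$ belongs to $\K$ exactly when it lies on a path in $\Pk$ that meets $\K$.
\item Let $[\alpha]\in\K$. An admissible $\varphi$ with $\Psi_1(\alpha_\varphi)>0$ exists exactly when $\int_V\Psi_s(\alpha)>0$ for every subvariety $V$ of codimension $s$ with $1\le s\le\ell$.
\end{enumerate}
\end{conj}

\begin{rem}
Subvarieties are irreducible. In part (2) they must be proper, since $\int_X\Psi_0(\alpha)=0$ by the choice of $c$.
\end{rem}

We work with the symmetric metrics introduced by Calabi \cite{Cal}.

\begin{setup}\label{setup}
Let $M$ be a connected compact K\"ahler manifold of dimension $n$. Let $(L,h)$ be a negative Hermitian line bundle on $M$, so that $\omega_M=dd^c\log h$ is a K\"ahler form in $c_1(L^{-1})$. For $m\ge0$, consider
\[
 \pi\colon X=\mathbb{P}(\mathcal{O}_M\oplus L^{\oplus(m+1)})\to M,\qquad N=m+n+1,
\]
with zero section $P_0=\mathbb{P}(\mathcal{O}_M)$ and divisor at infinity $D_\infty=\mathbb{P}(L^{\oplus(m+1)})$. Let $\eta$ be the class of $D_\infty$. The set $X^\circ=X\setminus(P_0\cup D_\infty)$ consists of the nonzero vectors $w$ of $L^{\oplus(m+1)}$, and we put $\rho=\log|w|_h^2$ there. The K\"ahler form $\omega\in[\pi^*\omega_M]+b\eta$ is assumed to equal $\pi^*\omega_M+dd^cu(\rho)$ on $X^\circ$ for some $u\in C^\infty(\R)$.
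\end{setup}

Our aim is a new proof of the main theorem of \cite{Mur}, in the following precise form.

\begin{thm}[{cf.\ \cite[Theorem 1.8]{Mur}}]\label{thm:main}
In Setup \ref{setup}, Conjecture \ref{conj} holds for every class $[\alpha]=p[\pi^*\omega_M]+q\eta$ with $p,q\in\R$. More precisely:
\begin{enumerate}[font=\normalfont]
\item $[\alpha]\in\K$ if and only if $[\alpha]\in\Pk$.
\item For $[\alpha]\in\K$, the following are equivalent.
\begin{enumerate}[font=\normalfont]
\item Some admissible $\varphi$ satisfies $\Psi_1(\alpha_\varphi)>0$.
\item $\int_V\Psi_s(\alpha)>0$ for all subvarieties $V$ of codimension $s$ with $1\le s\le\ell$.
\item Equation \eqref{eq:main} has an admissible solution such that $\alpha_\varphi=p\pi^*\omega_M+dd^cv(\rho)$ on $X^\circ$ for some $v\in C^\infty(\R)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The case $k=N$ goes back to Fang--Lai \cite{FL} and Datar--Mete--Song \cite{DMS}. A related analysis of the deformed Hermitian--Yang--Mills equation appears in \cite{JS,Jacob}. After \cite{Mur}, Conjecture \ref{conj} was proved for threefolds in \cite{FZZ}, in a uniform version for projective manifolds in \cite{CNX}, and in general by Fu--Li--Zhang--Zhang \cite{FLZZ}. The general proof relies on a priori estimates for nonlinear PDE, mass concentration, and regularization and gluing of currents. We use none of these results, nor Theorem \ref{thm:sze}, nor any lemma of \cite{Mur}.

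Calabi's ansatz turns \eqref{eq:main} into an ODE for a function $y(x)$ on $[0,b]$, and Fang--Lai found a polynomial first integral for it. Thus one looks for a branch of a plane curve through the origin, which is a singular point when $m\ge1$. Most of the proof in \cite{Mur} constructs this branch, by an induction through a chain of auxiliary equations. We instead blow up the origin, as is classical for plane curves: we put $y=xa$ and divide by $x^{m+1}$. One application of the implicit function theorem then replaces the whole induction. From \cite{Mur} we keep the plan of solving from $x=0$ towards $x=b$, the monotonicity argument at $x=b$, and the idea that ellipticity prevents $y'$ from blowing up. We carry out this last idea by a maximum principle.

The proof tests condition (b) only on $P_0$ and $D_\infty$. For $k=N$ it is enough to test $P_0$ \cite{FL,DMS}, and Murakami asked whether $D_\infty$ can be discarded in general \cite[Section 1]{Mur}. Our method shows that it can.

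\begin{thm}\label{thm:infinity}
In Setup \ref{setup}, let $[\alpha]=p[\pi^*\omega_M]+q\eta\in\K$ and $\ell\ge1$. Then $\int_{D_\infty}\Psi_1(\alpha)>0$. Consequently, conditions \textup{(a)--(c)} always hold if $\ell\le m$. If $\ell\ge m+1$, they are equivalent to the single inequality $\int_{P_0}\Psi_{m+1}(\alpha)>0$.
\end{thm}

Section \ref{sec:pre} collects the facts we need about symmetric functions and shows that the numerical conditions are necessary. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:infinity}, which is not needed for Theorem \ref{thm:main}, contains the proof of Theorem \ref{thm:infinity}.

\section{Preliminaries}\label{sec:pre}
Let $\sigma_j$ be the $j$-th elementary symmetric function, with $\sigma_0=1$ and $\sigma_j=0$ for $j<0$. In any $\R^d$, let $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$, with $\Gamma_0=\R^d$. We write $(\lambda|i)$ for the vector $\lambda$ with its $i$-th entry deleted, and $t^{[r]}$ for the entry $t$ repeated $r$ times. Note that $\sigma_j$ is affine in $\lambda_i$, with slope $\sigma_{j-1}(\lambda|i)$. The following facts are classical; see \cite[Lecture 2]{Spr} and \cite[Section 2]{HS}.

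\begin{prop}\label{prop:classical}
Let $\lambda\in\Gamma_j\subset\R^d$ with $1\le j\le d$. Then, for all $i$ and all $0\le r<j$:
\begin{enumerate}[font=\normalfont]
\item $(\lambda|i)\in\Gamma_{j-1}$;
\item $\partial_i(\sigma_j/\sigma_r)(\lambda)>0$;
\item $\sigma_r(\lambda)/\binom dr\ge\bigl(\sigma_j(\lambda)/\binom dj\bigr)^{r/j}$ \textup{(}Maclaurin's inequality\textup{)}.
\end{enumerate}
\end{prop}

For $r=j-1$, item (2) is Newton's inequality $(\sigma_{j-1}^2-\sigma_j\sigma_{j-2})(\lambda|i)>0$. The general case follows by taking products.

\begin{defn}
Fix $\mu>0$. For $0\le s\le k$, set $f_s=\sigma_{k-s}-\mu\sigma_{\ell-s}$ on $\R^{N-s}$, and
\[
 \C_s=\{\nu\in\Gamma_{k-s}\subset\R^{N-s}\mid f_s(\nu)>0\},\qquad
 \Sigma=\{\lambda\in\Gamma_k\subset\R^N\mid f_0(\lambda)=0\}.
\]
\end{defn}
Thus $\partial_if_s(\nu)=f_{s+1}(\nu|i)$ for $s<k$, and $\C_s=\Gamma_{k-s}$ for $s>\ell$.

\begin{lem}\label{lem:cone}\mbox{}
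\begin{enumerate}[font=\normalfont]
\item If $s<k$, $\nu\in\Gamma_{k-s}$ and $f_s(\nu)\ge0$, then $(\nu|i)\in\C_{s+1}$ for all $i$.
\item The sets $\Gamma_j$ and $\C_s$ are stable under increasing the entries.
\item The set $\Sigma$ is closed in $\R^N$ and contains $\partial\C_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $(\nu|i)\in\Gamma_{k-s-1}$, which settles the case $s\ge\ell$. For $s<\ell$, put $Q=\sigma_{k-s}/\sigma_{\ell-s}$. Then $Q(\nu)\ge\mu$, so at $\nu$ we get
\[
 f_{s+1}(\nu|i)=\partial_i\bigl(\sigma_{\ell-s}(Q-\mu)\bigr)
 =\sigma_{\ell-s}\,\partial_iQ+(Q-\mu)\,\sigma_{\ell-s-1}(\nu|i)>0.
\]

(2) Increase one entry at a time. Each nonconstant defining function is affine in that entry, with positive slope by (1) and Proposition \ref{prop:classical}(1).

(3) Put $S_j=\sigma_j/\binom Nj$ and $\delta=\mu\binom N\ell/\binom Nk$. On $\C_0\cup\Sigma$, Maclaurin's inequality gives $S_k\ge\delta S_\ell\ge\delta S_k^{\ell/k}$, and then $S_j\ge S_k^{j/k}\ge\delta^{j/(k-\ell)}$ for $1\le j\le k$. Hence the closure of $\C_0\cup\Sigma$ lies in $\Gamma_k$. Both claims follow.
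\end{proof}

In connection with \eqref{eq:main}, we always take
\begin{equation}\label{eq:mu}
 \mu=c\tbinom Nk\big/\tbinom N\ell .
\end{equation}
At a point of $X$, diagonalize a real $(1,1)$-form $\gamma$ as $\omega=\sum e_i$ and $\gamma=\sum\lambda_ie_i$, where $e_i=\sqrt{-1}dz_i\wedge d\bar z_i$. With $e_I=\bigwedge_{i\in I}e_i$ and $\lambda_I=(\lambda_i)_{i\in I}$, expanding the products gives
\begin{equation}\label{eq:expand}
\begin{aligned}
 \gamma^j\wedge\omega^{d-j}&=j!\,(d-j)!\sum_{|I|=d}\sigma_j(\lambda_I)\,e_I,\\
 \Psi_s(\gamma)&=k!\,(N-k)!\sum_{|I|=N-s}f_s(\lambda_I)\,e_I .
\end{aligned}
\end{equation}
In particular, $\varphi$ is admissible exactly when the eigenvalue vector of $\alpha_\varphi$ lies in $\Gamma_k$ everywhere. It is an admissible solution of \eqref{eq:main} exactly when this vector lies in $\Sigma$ everywhere.

\begin{lem}\label{lem:necessary}
We have $\K\subset\Pk$. In Theorem \ref{thm:main}\textup{(2)}, we have \textup{(c)}$\Rightarrow$\textup{(a)}$\Rightarrow$\textup{(b)}.
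\end{lem}
\begin{proof}
The forms $e_I$ with $|I|=d$ are nonnegative on every complex $d$-plane, and their sum is $\omega^d/d!$. So a form in \eqref{eq:expand} whose coefficients are everywhere positive has positive integral over every subvariety of the matching dimension.

Let $\varphi$ be admissible and let $\lambda$ be the eigenvalue vector of $\alpha_\varphi$. Then $\lambda_I\in\Gamma_{k-s}$ for $|I|=N-s$, which proves $\K\subset\Pk$. Moreover $c>0$, and $\Psi_1(\alpha_\varphi)>0$ means that $(\lambda|i)\in\C_1$ for all $i$. By Lemma \ref{lem:cone}(1), this holds if $\lambda\in\Sigma$, and it implies $\lambda_I\in\C_s$ whenever $|I|=N-s$ and $1\le s\le\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
If $n=0$, then $X=\mathbb{P}^N$ and $[\alpha]=t[\omega]$. Both conditions in part (1) then say that $t>0$, and $t\omega$ solves \eqref{eq:main}. So both theorems are immediate, and from now on we assume $n\ge1$.

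\subsection{Set-up}
We recall the ansatz, omitting pull-backs from the notation. The set $X^\circ$ projects onto $D_\infty=M\times\mathbb{P}^m$, and $dd^c\rho=\omega_M+\FS$, where $\FS\in c_1(\mathcal{O}_{\mathbb{P}^m}(1))$ is the Fubini--Study form. With $x=u'(\rho)$, we therefore have
\begin{equation}\label{eq:omega}
 \omega=(1+x)\,\omega_M+x\,\FS+dx\wedge d^c\rho\qquad\text{on }X^\circ .
\end{equation}
Calabi's conditions \cite{Cal} (see also \cite{FL,DMS}) state that $u''>0$, and that $u(\log r)$ and $u(-\log r)+b\log r$ extend smoothly to $r=0$ with positive derivative there. Hence $x$ extends to a smooth map $X\to[0,b]$, equal to $0$ on $P_0$ and to $b$ on $D_\infty$. Also $u''(\rho)=\theta(x)$, where $\theta\in C^\infty([0,b])$ is positive on $(0,b)$ and has simple zeros at $0$ and $b$. By \eqref{eq:omega}, the image of the measure $\omega^N$ under $x$ is a constant multiple of $x^m(1+x)^ndx$.

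Given a smooth function $a(x)$, we always write
\[
 y=xa,\qquad \beta=\frac{p+xa}{1+x},\qquad
 \cl(x,a)=(a^{[m]},\beta^{[n]}),\qquad
 \lambda_a(x)=(a^{[m]},\beta^{[n]},y').
\]
For $a\in C^\infty([0,b])$ with $a(b)=q/b$, consider the form
\[
 \chi_a=p\,\omega_M+d(y\,d^c\rho)=(p+y)\,\omega_M+y\,\FS+y'\,dx\wedge d^c\rho .
\]
It equals $p\,\omega_M+dd^cv(\rho)$, where $v'=y\circ u'$. For the constant function $a=q/b$ we get $\chi_{q/b}=\frac qb\,\omega+(p-\frac qb)\,\omega_M$, a smooth representative of $[\alpha]$. In general $y-qx/b$ vanishes at $0$ and $b$, so it equals $\theta\psi'$ for some $\psi\in C^\infty([0,b])$. Then $\chi_a=\chi_{q/b}+dd^c\psi(x)$, so $\chi_a$ also extends to a smooth representative of $[\alpha]$. By \eqref{eq:omega} and continuity, its eigenvalue vector is $\lambda_a(x)$ at every point of $X$. Finally,
\begin{equation}\label{eq:restrict}
\begin{aligned}
 \omega|_{P_0}&=\omega_M, & \omega|_{D_\infty}&=(1+b)\,\omega_M+b\,\FS,\\
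 \chi_{q/b}|_{P_0}&=p\,\omega_M,\qquad & \chi_{q/b}|_{D_\infty}&=(p+q)\,\omega_M+q\,\FS .
\end{aligned}
\end{equation}
So the restrictions of $\chi_{q/b}$ to $P_0$ and $D_\infty$ have the constant eigenvalue vectors $p^{[n]}$ and $\cl(b,q/b)$, respectively.

Now define $H_j(x,a)$ by
\[
 \sum_j H_j(x,a)\,t^j=\frac1{x^{m+1}}\int_0^{x(1+ta)}\xi^m(1+tp+\xi)^n\,d\xi ,
\]
and put $\Phi=H_k-\mu H_\ell$. The integral is the generating function of Fang--Lai \cite{FL}, evaluated at $y=xa$. It is divisible by $x^{m+1}$, so each $H_j$ is a polynomial in $x$ and $a$. At the upper limit, the integrand equals $x^m(1+x)^n(1+ta)^m(1+t\beta)^n$. Differentiating and comparing the coefficients of $t^j$, we obtain
\begin{align}
 \frac{d}{dx}\Bigl(x^{m+1}H_j(x,a(x))\Bigr)&=x^m(1+x)^n\,\sigma_j(\lambda_a(x)),\label{eq:dx}\\
 \partial_a\Phi(x,a)&=(1+x)^n\,f_1(\cl(x,a)).\label{eq:da}
\end{align}
We record three consequences of \eqref{eq:dx}. First, on any interval $[0,T)$,
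\begin{equation}\label{eq:equiv}
 f_0(\lambda_a(x))\equiv0\iff\Phi(x,a(x))\equiv0 .
\end{equation}
Second, dividing by $x^m$ and letting $x\to0$ gives
\begin{equation}\label{eq:zero}
 (m+1)\,\Phi(0,a)=f_0(a^{[m+1]},p^{[n]}).
\end{equation}
Third, integrating over $[0,b]$ with $a\equiv q/b$ gives
\begin{equation}\label{eq:top}
 H_j(b,q/b)=\kappa\binom Nj\int_X\alpha^j\wedge\omega^{N-j},
\end{equation}
where $\kappa>0$ is independent of $j$. In particular, $\Phi(b,q/b)=0$ when $\mu$ is given by \eqref{eq:mu}.

\subsection{Solving the boundary value problem}
We need one condition at each end of $[0,b]$:
\begin{gather}
 k\le m+1\quad\text{or}\quad p^{[n]}\in\C_{m+1},\tag{A}\label{A}\\
 \cl(b,q/b)\in\C_1.\tag{B}\label{B}
\end{gather}
In the next proposition, $\mu$ is an arbitrary positive number.

\begin{prop}\label{prop:ivp}
If \eqref{A} holds, then there is $a\in C^\infty([0,\infty))$ such that $\lambda_a(x)\in\Sigma$ for all $x\ge0$.
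\end{prop}
\begin{proof}
\emph{Step 1: the initial value.}
Consider the line $\tau(t)=(t^{[m+1]},p^{[n]})$. For $j\le k$, the leading term of $\sigma_j(\tau(t))$ is $\binom{m+1}{j}t^j$ if $j\le m+1$, and $\sigma_{j-m-1}(p^{[n]})\,t^{m+1}$ otherwise. By \eqref{A}, these coefficients are positive. If $\ell\le m$, then $\sigma_k(\tau(t))$ has larger degree than $\sigma_\ell(\tau(t))$. If $\ell\ge m+1$, the leading term of $f_0(\tau(t))$ is $f_{m+1}(p^{[n]})\,t^{m+1}$, again with positive coefficient. Hence $\tau(t)\in\C_0$ for $t\gg0$. For $t\ll0$ we have $\sigma_1(\tau(t))<0$, so $\tau(t)\notin\C_0$. Thus $\tau(a_0)\in\partial\C_0\subset\Sigma$ for some $a_0$.

\smallskip
\emph{Step 2: the local solution.}
Call $a\in C^\infty([0,T))$ a \emph{solution} if $a(0)=a_0$ and $\lambda_a$ takes values in $\Sigma$. By Lemma \ref{lem:cone}(1) and \eqref{eq:da},
\begin{equation}\label{eq:regular}
 \partial_a\Phi(x,t)>0\quad\text{whenever }(\cl(x,t),r)\in\Sigma\text{ for some }r\in\R .
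\end{equation}
This applies at $(0,a_0)$ with $r=a_0$, and $\Phi(0,a_0)=0$ by \eqref{eq:zero}. The implicit function theorem gives a smooth function $a$ near $0$ with $a(0)=a_0$ and $\Phi(x,a(x))=0$. Then $f_0(\lambda_a)=0$ by \eqref{eq:equiv}. Also $\lambda_a(0)$ is a permutation of $\tau(a_0)$, so it lies in the open set $\Gamma_k$. Hence $a$ is a solution on a short interval. By \eqref{eq:equiv}, \eqref{eq:regular} and the uniqueness in the implicit function theorem, any two solutions agree where both are defined. Let $a$ be the maximal solution, defined on $[0,T)$.

\smallskip
\emph{Step 3: the maximum principle.}
Fix $C>\max\{a_0,p\}$. We claim that $y'<C$ on $[0,T)$. Since $y'(0)=a_0$, there would otherwise be a first point $x_1>0$ with $y'(x_1)=C$. At this point $y''\ge0$ and $y<Cx_1$, so $a<C$ and $\beta<C$. Therefore
\[
 a'=\frac{y'-a}{x}>0,\qquad \beta'=\frac{y'-\beta}{1+x}>0\qquad\text{at }x_1 .
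\]
All partial derivatives of $f_0$ are positive on $\Sigma$ by Lemma \ref{lem:cone}(1). Hence $\frac{d}{dx}f_0(\lambda_a)>0$ at $x_1$, contradicting $f_0(\lambda_a)\equiv0$. This proves the claim. It follows that all entries of $\lambda_a$ are less than $C$. As their sum is positive, $\lambda_a$ is bounded.

\smallskip
\emph{Step 4: continuation.}
Suppose that $T<\infty$. Since $y'$ is bounded, $a=y/x$ has a limit $a_T$ as $x\to T$, and $\Phi(T,a_T)=0$. Since $\lambda_a$ is bounded and $\Sigma$ is closed, $(\cl(T,a_T),r)\in\Sigma$ for some $r$. By \eqref{eq:regular}, the zero set of $\Phi$ near $(T,a_T)$ is a smooth graph, and this graph extends $a$ past $T$. The extension satisfies $f_0(\lambda_a)=0$ and $\lambda_a(T)\in\Sigma\subset\Gamma_k$. It is therefore a solution slightly beyond $T$, contrary to maximality.
\end{proof}

\begin{prop}\label{prop:bvp}
Suppose that $c>0$, and that \eqref{A} and \eqref{B} hold with $\mu$ as in \eqref{eq:mu}. Then \eqref{eq:main} has an admissible solution with $\alpha_\varphi=\chi_a$ for some $a$.
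\end{prop}
\begin{proof}
Take $a$ from Proposition \ref{prop:ivp}. The set $J=\{t\mid\cl(b,t)\in\C_1\}$ is an interval by Lemma \ref{lem:cone}(2), and $\Phi(b,\cdot)$ is strictly increasing on $J$ by \eqref{eq:da}. Now $a(b)\in J$ by Lemma \ref{lem:cone}(1), and $q/b\in J$ by \eqref{B}. Both are zeros of $\Phi(b,\cdot)$, by \eqref{eq:equiv} and \eqref{eq:top}. Hence $a(b)=q/b$. So $\chi_a$ represents $[\alpha]$ and has its eigenvalue vector in $\Sigma$, and the $\partial\bar\partial$-lemma provides $\varphi$.
\end{proof}

\subsection{The numerical conditions}
It remains to deduce \eqref{A} and \eqref{B} from intersection numbers.

\begin{lem}\label{lem:numerical}
Let $[\alpha]\in\Pk$. Then $\cl(b,q/b)\in\Gamma_{k-1}$, and $p>0$ if $k\ge m+2$.
\end{lem}
\begin{proof}
As $L^{-1}$ is ample, $M$ is projective. If $k\ge m+2$, then $P_0\cong M$ contains a subvariety $V$ of dimension $N-k+1$. By \eqref{eq:restrict},
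\[
 0<\int_V\alpha\wedge\omega^{N-k}=p\int_V\omega_M^{N-k+1},
\]
so $p>0$.

Next let $1\le j\le k-1$. On $D_\infty=M\times\mathbb{P}^m$, expand the class
\[
 [\omega]^{k-1-j}=\bigl((1+b)[\omega_M]+b[\FS]\bigr)^{k-1-j}.
\]
Each nonzero term is a positive multiple of the class of $Z\times\Lambda$, where $Z\subset M$ is a complete intersection of very ample divisors and $\Lambda\subset\mathbb{P}^m$ is linear. Thus $[\omega]^{k-1-j}$ is dual to a nonempty positive combination of subvarieties $V\subset D_\infty$ of codimension $k-j$ in $X$. Each of them satisfies $\int_V\alpha^j\wedge\omega^{N-k}>0$. Hence $\int_{D_\infty}\alpha^j\wedge\omega^{N-1-j}>0$. By \eqref{eq:restrict}, this integral is a positive multiple of $\sigma_j(\cl(b,q/b))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $[\alpha]\in\Pk$ and take $\ell=0$. Testing on $V=X$ gives $c>0$. Since $\C_s=\Gamma_{k-s}$ for $s\ge1$, Lemma \ref{lem:numerical} gives \eqref{A} and \eqref{B}. So $[\alpha]\in\K$ by Proposition \ref{prop:bvp}. The converse is Lemma \ref{lem:necessary}. Conjecture \ref{conj}(1) follows: a class on a path in $\Pk$ belongs to $\Pk$, and for $[\alpha]\in\K$ the constant path will do.

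(2) By Lemma \ref{lem:necessary}, only (b)$\Rightarrow$(c) is left. Since $[\alpha]\in\K\subset\Pk$, we have $c>0$ and Lemma \ref{lem:numerical} applies. It gives \eqref{A} if $\ell\le m$, and \eqref{B} if $\ell=0$. In the remaining cases we also need $f_{m+1}(p^{[n]})>0$ and $f_1(\cl(b,q/b))>0$, respectively. Apply \eqref{eq:expand} to the restricted forms \eqref{eq:restrict}. This shows that the two numbers are positive multiples of $\int_{P_0}\Psi_{m+1}(\alpha)$ and $\int_{D_\infty}\Psi_1(\alpha)$, so they are positive by (b). Proposition \ref{prop:bvp} now gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm:infinity}}\label{sec:infinity}
The idea is to apply Proposition \ref{prop:ivp} with the value of the parameter at which \eqref{B} becomes an equality.

\begin{proof}[Proof of Theorem \ref{thm:infinity}]
Put $t_0=q/b$. By Lemmas \ref{lem:necessary} and \ref{lem:numerical}, the half-line $\{t\mid\cl(b,t)\in\Gamma_{k-1}\}$ contains $t_0$. On this half-line, the function
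\[
 R(t)=\frac{\sigma_{k-1}}{\sigma_{\ell-1}}\bigl(\cl(b,t)\bigr)
\]
is positive and strictly increasing, by Proposition \ref{prop:classical}(2). Let $\tilde\mu=R(t_0)$, and mark with a tilde the objects defined with $\tilde\mu$ in place of $\mu$. Then
\begin{equation}\label{eq:J}
 \{t\mid\cl(b,t)\in\tilde{\C}_1\}=(t_0,\infty).
\end{equation}
The inequality $\int_{D_\infty}\Psi_1(\alpha)>0$ says that $\mu<\tilde\mu$. By \eqref{eq:top}, we have $H_\ell(b,t_0)>0$ and $\tilde\Phi(b,t_0)=(\mu-\tilde\mu)H_\ell(b,t_0)$. So it is enough to show that $\tilde\Phi(b,t_0)<0$.

Suppose first that $t_0\ge p>0$, and take the constant function $a=t_0$. The entries of $\lambda_a(x)$ are then positive and nondecreasing in $x$. If $\tilde f_0(\lambda_a(x))\ge0$ for some $x\in[0,b]$, then Lemma \ref{lem:cone}(1) and (2) would give $\cl(b,t_0)\in\tilde{\C}_1$, contrary to \eqref{eq:J}. So $\tilde f_0(\lambda_a)<0$ on $[0,b]$, and integrating \eqref{eq:dx} gives $\tilde\Phi(b,t_0)<0$.

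In all other cases, \eqref{A} holds for $\tilde\mu$. Indeed, for $\ell\le m$ this follows from Lemma \ref{lem:numerical}. For $\ell\ge m+1$, that lemma gives $p>0$, so $t_0<p$. Then $p^{[N-1]}=\cl(b,p)\in\tilde{\C}_1$ by \eqref{eq:J}, and deleting $m$ entries gives $p^{[n]}\in\tilde{\C}_{m+1}$.

Let $\tilde a$ be the function given by Proposition \ref{prop:ivp} for $\tilde\mu$. By Lemma \ref{lem:cone}(1) and \eqref{eq:J}, we have $\tilde a(b)>t_0$. By \eqref{eq:da} and \eqref{eq:J}, the function $\tilde\Phi(b,\cdot)$ is strictly increasing on $[t_0,\infty)$. Hence
\[
 \tilde\Phi(b,t_0)<\tilde\Phi(b,\tilde a(b))=0 .
\]

This proves the first assertion. The others follow, because the proof of (b)$\Rightarrow$(c) uses (b) only for $D_\infty$ and, when $\ell\ge m+1$, for $P_0$.
\end{proof}

\end{document}
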